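# Two waves separate peer influence from latent homophily on any network near equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of peer influence from two waves of outcomes on a single network. The network is not modeled. Each vertex has its own unknown outcome distribution and persistence, which may be related to its ties in any way. Outcomes may be binary, ordinal or continuous. We show that confounding by latent homophily is governed by one quantity, the relative entropy $D$ between the backward and forward transitions of the process. On every undirected network whose weight matrix $L$ has bounded row sums, the minimax error for the peer effect with bounded outcomes is of exact order $\min\{1,(1+\sqrt D)/\|L\|_F\}$. A one-parameter logistic regression attains this rate. In equilibrium $D=0$, and we give exact confidence sets of optimal length. Out of equilibrium, the values of $D$ over all periods after the first sum to $O(N)$, however slowly the process mixes. Finally, we show that three consecutive waves in equilibrium contain a Bernoulli randomized experiment. A fourth wave then identifies an average causal effect of peers whose effects vary from tie to tie.

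*Keywords:* peer effect, latent homophily, network autoregression, reversibility, minimax rate.

## 1 Introduction

Many studies record a social network and measure an outcome on its members a few times. The aim is to learn whether one person's outcome changes the later outcomes of their contacts. Shalizi and Thomas [23] showed why this is hard. Unobserved traits affect both ties and outcomes, and the resulting correlation along ties can imitate contagion.

The main remedy has been to recover the traits from the network [20]. Chang and Paul [6] develop it for the embedding network autoregression (ENAR)

$$y_{i,t+1}=\alpha y_{it}+\theta\sum_j\ell_{ij}y_{jt}+u_i^\top\beta+z_{it}^\top\gamma+\epsilon_{i,t+1},\qquad i=1,\dots,N. \tag{1}$$

Here $L=(\ell_{ij})$ is the symmetrically normalized adjacency matrix and $u_i$ is a latent position. They analyze the stationary solution of (1), with $u_i$ replaced by a spectral estimate. This requires a linear outcome model, a low-dimensional model for the ties, and degrees growing faster than $\log^4N$. It also requires that every confounding trait be visible in the network. In applications the outcome is often binary [8], degrees are small, the network is clustered, and only two or three waves exist.

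This paper asks what two waves can reveal with no model for the network. Our approach uses the direction of time. Fixed traits act on both waves alike, whereas influence links a person's later outcome to a friend's earlier one. Near equilibrium the traits therefore cancel when we ask which of a person's two outcomes came first. We determine, up to constants, how near to equilibrium the process must be.

### 1.1 Connection to related literature

Latent position methods [6, 14, 20] rely on a network model. Negative control methods [11] rely on auxiliary variables, and Clark [9] gives sensitivity bounds. Hayes and Levin [13] proved that $1/\|L\|_F$ is a lower bound on the error in the linear-in-means model, even under randomized treatment. For average degree $d$, this is of order $\sqrt{d/N}$.

Panel methods also avoid a network model. Differencing removes additive effects from linear models with three waves [1]. For the dynamic logit, the classical method needs four waves, a common momentum parameter and strictly exogenous regressors [15]. Peer outcomes are not strictly exogenous. With unrestricted feedback, a logit slope is generally not point identified from any finite number of waves [4]. Ver Steeg and Galstyan [24] test for contagion using time homogeneity. Paschalidis, Daskalakis and Shah [21] allow time-varying, low-rank confounding in a dynamic Ising model, and their consistency result needs a growing number of waves.

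Several of our ingredients have precedents.

- X-differencing [12] combines the forward and backward equations of a stationary linear panel autoregression. It is the closest earlier use of time reversal known to us.
- Reversibility of synchronous dynamics with symmetric couplings appears in Peretto [22], and the sum and difference of two spin configurations appear in Lebowitz [18].
- Conditioning on order statistics to remove an unknown base measure is due to Kalbfleisch [17].
- Our estimator is a pseudo-likelihood estimator [2]. Its analysis builds on work on one-sample Ising models [7, 10].
- Entropy dissipation replaces mixing in the theory of locally stationary distributions [19], and related ideas are used to learn from metastable samples [16].

To our knowledge, two-wave identification under arbitrary latent homophily in nonlinear models, its minimax theory, and the randomization result of Section 5 are new.

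### 1.2 Main results and contributions

**The two-wave rate.** Let $\Delta=y_1-y_0$. The estimator is

$$\hat\theta=\arg\min_{\vartheta}\sum_i\log\big[1+\exp\{\vartheta\,\Delta_i(L\Delta)_i\}\big].$$

Theorem 4.1 bounds its risk by a constant times $(1+\sqrt D)/\|L\|_F$. The bound holds for any initial distribution and any bounded strength of influence. It needs no latent dimension, eigengap or degree growth.

**A matching lower bound.** Theorem 4.2 shows that this rate cannot be improved on any undirected network. Two waves give uniformly consistent estimation if and only if $\|L\|_F\to\infty$ and the bound on $D$ is $o(\|L\|_F^2)$. When $D$ may be of order $\|L\|_F^2$, a model with no influence reproduces a contagion model exactly. This locates the point at which the confounding of [23] sets in.

**Exact inference.** In equilibrium, Theorem 4.4 gives confidence sets that are valid for every $N$ and have length of order $1/\|L\|_F$.

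**Heterogeneous influence.** Theorems 5.1 and 5.2 drop the common coefficient $\theta$ and estimate an average causal effect directly.

| Setting | Waves | Error when $\lVert L\rVert_F^2\asymp N/d$ | Result |
|---|---|---|---|
| Disequilibrium at most $D$ | 2 | $\min\{1,(1+\sqrt D)\sqrt{d/N}\}$, sharp | Theorems 4.1, 4.2 |
| Undirected, in equilibrium | 2 | $\sqrt{d/N}$, with exact inference | Theorem 4.4 |
| Undirected, any start, typical date among $\tau$ | 2 | $\sqrt{d/N}+\sqrt{d/\tau}$ | Corollary 4.3 |
| Heterogeneous influence | 4 | $(1+\sqrt D)\sqrt{d/N}$ | Theorem 5.2 |

All proofs not given in the text are in the Appendix.

## 2 Network autoregression with arbitrary latent traits

Write $\Lambda(u)=1/(1+e^{-u})$ and $F=\|L\|_F$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $|v|$ is the entrywise absolute value of a vector. Positive constants $c,C$ depend only on the number $K$ in Assumption 1 and may change from line to line.

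### 2.1 The model

We condition on the network throughout, so it may have been formed by any mechanism. Vertex $i$ has a latent trait $\omega_i=(\mu_i,k_i)$. Here $\mu_i$ is a probability measure on $\mathbb R$, and $k_i(a,b)=k_i(b,a)$ is a positive function. The traits $\omega=(\omega_i)$ may be fixed or random, with any joint law given the network.

Given $\omega$ and the past, with $y_t=y$, the coordinates of $y_{t+1}$ are independent with laws

$$P_i(y,db)=\frac{k_i(y_i,b)\exp\{\theta\,b\,(Ly)_i\}\,\mu_i(db)}{Z_i(y)}. \tag{2}$$

Write $P(y,\cdot)$ for their product and $p(y)$ for its mean vector. The equation is structural. Raising the exposure $(Ly)_i$ by one multiplies the odds of outcome $b$ against $b'$ by $e^{\theta(b-b')}$.

For outcomes in $\{0,1\}$, model (2) is the network logit

$$\mathbb P(y_{i,t+1}=1\mid \omega,y_t)=\Lambda\{h_i+\alpha_iy_{it}+\theta(Ly_t)_i\},$$

in which each vertex has its own baseline $h_i$ and momentum $\alpha_i$. With a Gaussian $\mu_i$ it gives (1), as explained in Remark 1.

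**Assumption 1.** For a constant $K\ge3$:

(a) $\ell_{ij}\ge0$, $\ell_{ii}=0$, and all row and column sums of $L$ are at most $K$.

(b) $|\theta|\le K$, outcomes lie in $[-1,1]$, each $\mu_i$ has variance at least $1/K$, and $1/K\le k_i\le K$.

Part (a) implies $\|L\|\le K$. It holds for the usual normalizations when adjacent vertices have comparable degrees. It does not require $L$ to be symmetric.

### 2.2 A measure of disequilibrium

**Definition 1.** The disequilibrium at time $t$ is

$$D_t=\mathbb E\,\mathrm{KL}\big(\operatorname{Law}(y_t\mid y_{t+1},\omega)\,\big\|\,P(y_{t+1},\cdot)\big).$$

We label the two observed waves $0$ and $1$ and write $D=D_0$. Let $Q$ be the law of $(\omega,y_0,y_1)$. Let $Q^*$ be the law obtained by keeping $(\omega,y_1)$ and redrawing $y_0$ from $P(y_1,\cdot)$. Then $D=\mathrm{KL}(Q\|Q^*)$. In particular, $D=0$ when the two waves are exchangeable given the traits.

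## 3 Estimation

### 3.1 Stationarity and the approach to it

Suppose $L$ is symmetric, and let $\mu=\prod_i\mu_i$ and $\pi(dy)\propto\prod_iZ_i(y)\,\mu(dy)$. Then

$$\pi(dy)P(y,dy')\propto \prod_ik_i(y_i,y_i')\;e^{\theta y'^\top Ly}\,\mu(dy)\mu(dy'). \tag{3}$$

This is symmetric in $(y,y')$. Thus $\pi$ is stationary and reversible, and $D_t=0$ under $\pi$. The next result controls $D_t$ in other cases.

**Proposition 3.1.** Let Assumption 1 hold, and let the process start at time $t_0$ from any distribution.

(a) If $L$ is symmetric, then $\sum_{t>t_0}D_t\le CN$.

(b) Suppose also that, for some $q<1$ and all $y,y'$,
$$\sum_i\|P_i(y,\cdot)-P_i(y',\cdot)\|_{TV}\le q\,\#\{j:y_j\ne y_j'\}.$$
Then $D_t\le CNq^{t-t_0-1}$ for $t>t_0$.

(c) If $L$ is not necessarily symmetric, the process is stationary given $\omega$, and $\|\operatorname{Cov}(y_t\mid\omega)\|\le\Gamma$, then $D_t\le\frac12\Gamma\theta^2\|L-L^\top\|_F^2$.

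Reversibility and parts (a) and (b) remain true if $\theta b(Ly)_i$ in (2) is replaced by $\sum_j\varphi_{ij}(b,y_j)$, where $\varphi_{ij}(b,a)=\varphi_{ji}(a,b)$ and $|\varphi_{ij}|\le K\ell_{ij}$.

Part (a) has no weak-interaction condition. It applies when the process has several metastable states and mixes exponentially slowly. For the network logit, the condition in (b) holds if $\max_i|\alpha_i|+|\theta|\max_j\sum_i\ell_{ij}<4$.

### 3.2 The estimator

**Proposition 3.2.** Let $L$ be symmetric, and suppose $\pi$ is a probability measure and $y_0\sim\pi$. Assumption 1 is not needed. Given $\omega$ and the unordered pairs $\{y_{i0},y_{i1}\}$, $i\le N$, the probability of each possible $\Delta$ is proportional to

$$\exp\{-\tfrac\theta4\,\Delta^\top L\Delta\}. \tag{4}$$

*Proof.* The pairs determine $m=y_0+y_1$ and $|\Delta|$. In (3), the functions $k_i$ and the measure $\mu\otimes\mu$ are unchanged when any pair is swapped. Finally, $4y_1^\top Ly_0=m^\top Lm-\Delta^\top L\Delta$. ∎

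No trait appears in (4). Note the sign: under positive lagged influence, friends who change between the same two waves tend to move in opposite directions, each toward the other's earlier outcome.

Put $g=L\Delta$. If $\Delta_i\neq0$, then under (4) the observed sign of $\Delta_i$ has conditional probability $\Lambda(-\theta\Delta_ig_i)$ given the others. We therefore define, for any $L$,

$$\hat\theta\in\arg\min_{|\vartheta|\le K}\sum_i\log(1+e^{\vartheta\Delta_ig_i}).$$

The objective is convex, with derivative

$$U(\vartheta)=\sum_i\Delta_ig_i\Lambda(\vartheta\Delta_ig_i).$$

**Remark 1 (The linear model).** Consider stationary ENAR with independent centered Gaussian covariates and errors, as in [6]. Let $\sigma^2$ be the variance of $z_{it}^\top\gamma+\epsilon_{i,t+1}$. This is (2) with $\mu_i=\mathcal N(u_i^\top\beta,\sigma^2)$, $k_i(a,b)=e^{\alpha ab/\sigma^2}$ and peer coefficient $\theta/\sigma^2$. Proposition 3.2 thus gives exact inference on $\theta/\sigma^2$ from two waves, with no embedding. A third wave supplies $\sigma^2$, because $y_2-y_0\sim\mathcal N(0,2\sigma^2I)$.

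**Remark 2 (Simultaneous dependence).** Multiply the transition law by $e^{y'^\top Ay'/2}$, with $A$ symmetric, and renormalize. The same calculation replaces (4) by $\exp\{\Delta^\top(A-\theta L)\Delta/4\}$. Given $y_1$, the waves $y_0$ and $y_2$ are independent copies. Given also their unordered pairs, $s=y_2-y_0$ has law proportional to $\exp(s^\top As/4)$. Three waves therefore give separate trait-free likelihoods for $A$ and $A-\theta L$.

## 4 Results for two waves

### 4.1 The minimax rate

**Theorem 4.1.** Under Assumption 1, for every joint law of the traits and $y_0$,

$$\mathbb E|\hat\theta-\theta|\le C\,\frac{1+\sqrt D}{\|L\|_F}.$$

The estimator does not use $D$. The main difficulty in the proof is that (4) can fail badly when $D>0$. For instance, one coordinate of $y_0$ may be a function of the others. We split $U(\theta)$ into two sums, one centered forward in time and one centered backward. We then bound the backward sum under $Q^*$ and change measure.

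For $\bar D\ge0$, let $\mathcal M(L,\bar D)$ be the set of laws on the network $L$ that satisfy Assumption 1 and $D\le\bar D$.

**Theorem 4.2.** Let $L$ satisfy Assumption 1(a).

(a) For every $0<\delta\le1/(8K)$, there are two models in $\mathcal M(L,8\delta^2F^2)$ with the same law of $(y_0,y_1)$. One has $\theta=\delta$ and identical vertices. The other has $\theta=0$.

(b) If $L$ is symmetric, or if $\bar D\ge1$, then

$$c\min\Big\{1,\frac{1+\sqrt{\bar D}}{\|L\|_F}\Big\}\le\inf_{\tilde\theta}\sup_{\mathcal M(L,\bar D)}\mathbb E|\tilde\theta-\theta|\le C\min\Big\{1,\frac{1+\sqrt{\bar D}}{\|L\|_F}\Big\},$$

where the infimum is over all estimators based on $(L,y_0,y_1)$.

These bounds hold for each given network. Theorem 4.1, Proposition 3.1 and Jensen's inequality now give the following.

**Corollary 4.3.** Let Assumption 1 hold, and compute $\hat\theta$ from waves $t$ and $t+1$.

(a) If $L$ is symmetric and $t$ is drawn uniformly from $\{t_0+1,\dots,t_0+\tau\}$, then for any initial distribution
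$$\mathbb E|\hat\theta-\theta|\le C(1+\sqrt{N/\tau})/F.$$

(b) Under Proposition 3.1(b), the risk is at most $C/F$ once $t-t_0\ge1+\log N/\log(1/q)$.

(c) Under Proposition 3.1(c), the risk is at most $C(1+\sqrt\Gamma\,|\theta|\,\|L-L^\top\|_F)/F$.

In (a) and (b), the earlier periods must have elapsed, but they need not be observed. Part (c) gives consistency for row-normalized weights when $\Gamma$ is bounded, $F\to\infty$, and the ratios of degrees across ties tend to one.

### 4.2 Exact confidence sets

Put $R=\|g\|^2+F^2$ and $W(\vartheta)=|U(\vartheta)|/\sqrt R$. Let $w_\varepsilon(\vartheta)$ be the $1-\varepsilon$ quantile of $W(\vartheta)$ under the law (4) with parameter $\vartheta$. It depends only on $L$, $|\Delta|$ and $\vartheta$. Define

$$\mathcal C=\{\vartheta\in[-K,K]:W(\vartheta)\le w_\varepsilon(\vartheta)\}.$$

**Theorem 4.4.** In the setting of Proposition 3.2, with $|\theta|\le K$, we have $\mathbb P(\theta\in\mathcal C)\ge1-\varepsilon$ for every $N$, network and collection of traits. If Assumption 1 also holds, then

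$$\mathbb E\operatorname{diam}(\mathcal C)\le \frac{C}{\sqrt\varepsilon\,\|L\|_F}.$$

A Monte Carlo version with exact coverage is available from the method of Besag and Clifford [3], which does not require the sampler to mix.

## 5 Results with heterogeneous influence

We now drop (2). In this section, given latent traits $\omega$ of any kind, $(y_t)$ is a Markov chain on $\{0,1\}^N$. Its coordinates update independently, with success probabilities $p_i(y)$. Definition 1 is unchanged.

Proposition 3.1 shows that $D_t=0$ in equilibrium for logit models with an arbitrary reciprocal coefficient $\theta_{ij}=\theta_{ji}$ on each tie. We also have $D_t=0$ for every stationary model without influence, since stationary two-state chains are reversible.

Let $s=y_2-y_0$, and call $j$ a *switcher* if $s_j\ne0$. Let $\mathcal G$ be generated by $\omega$, $y_1$ and the set of switchers, together with the values $y_{j2}$ of the other vertices.

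**Theorem 5.1.** Let $\nu$ be the law of the switchers' values $y_{j2}$ given $\mathcal G$. Let $\nu_0$ be the law of independent fair coins. Then $\mathbb E\,\mathrm{KL}(\nu\|\nu_0)\le D_0$.

*Proof.* Extend both $Q$ and $Q^*$ by drawing $y_2\sim P(y_1,\cdot)$. Their divergence is still $D_0$. Under $Q^*$, given $(\omega,y_1)$, the waves $y_0$ and $y_2$ are independent draws from the same product law. Given $\mathcal G$, the two orders of each switcher's pair are therefore equally likely, independently across switchers. The chain rule for relative entropy finishes the proof. ∎

In equilibrium, then, the switchers' behavior at wave 2 is assigned by fair coins that are independent of all latent traits. Later waves depend on these coins only through $y_2$. Design-based tests and estimators for Bernoulli experiments with interference therefore apply. By Pinsker's inequality, their error probabilities change by at most $\sqrt{D_0/2}$.

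For estimation, a much larger $D_0$ can be tolerated. For $i\ne j$, let $\tau_{ij}$ be the change in $p_i(y_2)$ when $y_{j2}$ is set to 1 instead of 0, with the other coordinates at their realized values. Define

$$\bar\tau=\frac{\sum_{i,j}\ell_{ij}s_j^2\tau_{ij}}{\sum_{i,j}\ell_{ij}^2s_j^2},\qquad \hat\tau=\frac{2\,(y_3-y_1)^\top L\,(y_2-y_0)}{\sum_{i,j}\ell_{ij}^2s_j^2},$$

with both equal to zero if the denominator vanishes. The target $\bar\tau$ is a positively weighted average of $\tau_{ij}/\ell_{ij}$. This is the causal effect of a switcher on a contact, per unit of tie weight.

**Theorem 5.2.** Let Assumption 1(a) hold. Suppose $1/K\le p_i(y)\le1-1/K$ and

$$|p_i(y)-p_i(y')|\le K\Big\{|y_i-y_i'|+\sum_j\ell_{ij}|y_j-y_j'|\Big\}.$$

Then

$$\mathbb E\min\{1,|\hat\tau-\bar\tau|\}\le C\,\frac{1+\sqrt{D_0+D_1}}{\|L\|_F}.$$

## 6 Conclusion

For two waves, the cost of arbitrary latent homophily is determined by the disequilibrium $D$ and the size $\|L\|_F$ of the network weights. When $D$ is small, peer influence can be estimated at the optimal rate without recovering any latent trait.

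The results have limits. The traits must be constant over time, and influence must act at the spacing of the waves. A bound on $D$ is a substantive assumption, and we do not estimate it. Common trends, a changing network or strongly one-directional influence can make it large. In that case Theorem 4.2 shows that two waves are not enough without other assumptions. Our risk bounds require bounded outcomes, although the exact coverage statement does not. We do not know whether the dependence on $\tau$ in Corollary 4.3(a), or on $D_0+D_1$ in Theorem 5.2, is sharp.

## Appendix A. Proofs

### A.1 Technical results

We use three standard facts from [5].

- *Entropy inequality.* For probability measures $Q_1,Q_2$ and a random variable $\Phi$,
$$\mathbb E_{Q_1}\Phi\le\mathrm{KL}(Q_1\|Q_2)+\log\mathbb E_{Q_2}e^\Phi. \tag{5}$$
- *Hoeffding's lemma.* If $a$ has independent coordinates in $[-1,1]$, then $\log\mathbb Ee^{v^\top(a-\mathbb Ea)}\le\|v\|^2/2$.
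- *Efron–Stein inequality.* For a function $\Phi$ of independent variables, $\operatorname{Var}\Phi\le\sum_j\mathbb E(\Phi-\Phi^j)^2$, whenever $\Phi^j$ does not depend on the $j$th variable.

Write $\kappa_j=\sum_i\ell_{ij}^2$. Then $\kappa_j\le K^2$, $\sum_j\kappa_j=F^2$ and $\sum_j\kappa_j^2\le K^2F^2$. Define the forward and backward residuals

$$\xi_t^+=y_t-p(y_{t-1}),\qquad \xi_t^-=y_t-p(y_{t+1}).$$

**Lemma A.1.** Let $B\in\{L,L^\top\}$. If $\log\mathbb Ee^{v^\top w}\le C_0\|v\|^2$ for all $v$, then $\log\mathbb Ee^{c\|Bw\|^2}\le CF^2$, with constants depending also on $C_0$. Moreover, for any product transition law on $[-1,1]^N$,

$$\mathbb E\|B\xi_t^+\|^2\le F^2,\qquad \mathbb E\|B\xi_t^-\|^2\le C(F^2+D_t). \tag{6}$$

*Proof.* Let $\zeta$ be an independent standard normal vector, and let $\lambda_j\le K$ be the singular values of $B$. Then

$$\mathbb Ee^{c\|Bw\|^2}=\mathbb Ee^{\sqrt{2c}\,\zeta^\top Bw}\le\mathbb Ee^{2cC_0\|B^\top\zeta\|^2}=\prod_j(1-4cC_0\lambda_j^2)^{-1/2}.$$

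This is at most $e^{4cC_0F^2}$ when $4cC_0K^2\le1/2$.

The first bound in (6) follows from conditional independence. For the second, take $t=0$. Under $Q^*$, Hoeffding's lemma applies to $\xi_0^-$ given $(\omega,y_1)$. Now use (5) with $\Phi=c\|B\xi_0^-\|^2$. ∎

**Lemma A.2.** Let $a_1,\dots,a_N$ be independent with values in $[-1,1]$. Let $w_i(a,x)$ be bounded by $C_0$ and $C_0$-Lipschitz in $x\in[-K,K]$. Suppose that $\mathbb Ew_i(a_i,x)=0$ for each fixed $x$. For a fixed vector $z\in[-K,K]^N$, put

$$w_i=w_i(a_i,(La)_i),\qquad g=La-z,\qquad\sigma^2=\|\mathbb Eg\|^2+F^2.$$

Then $\log\mathbb E e^{\lambda g^\top w}\le C\lambda^2\sigma^2$ for $|\lambda|\le c$, with constants depending also on $C_0$.

*Proof.* A superscript $j$ means that $a_j$ is replaced by 0 in $La$ and that the $j$th summand is deleted. Since $\ell_{jj}=0$, both $w_j$ and $g_jw_j$ have mean zero given the variables other than $a_j$.

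*Step 1: $w$ is sub-Gaussian.* Let $S=v^\top w$ with $\|v\|_\infty\le1$. Then

$$|S-S^j|\le C\{|v_j|+(L^\top|v|)_j\}\le C.$$

For $0\le\lambda\le1$,

$$\mathbb E[Se^{\lambda S}]=\sum_j\mathbb E[v_jw_j(e^{\lambda S}-e^{\lambda S^j})]\le C\lambda\|v\|^2\,\mathbb Ee^{\lambda S}.$$

Integrating gives $\log\mathbb Ee^S\le C\|v\|^2$. For general $v$, each coordinate with $|v_j|>1$ contributes at most $C_0v_j^2$ to $S$. The bound therefore holds for all $v$.

*Step 2: a variance proxy.* Let $G=g^\top w$. Then

$$G-G^j=g_jw_j+a_j(L^\top w)_j+\sum_{i\ne j}g_i^j(w_i-w_i^j).$$

Here $|g_i^j|\le|g_i|+\ell_{ij}$ and $|w_i-w_i^j|\le C_0\ell_{ij}$. Hence

$$|G-G^j|\le C\{|g_j|+|(L^\top w)_j|+(L^\top|g|)_j+\kappa_j\}\le C.$$

By Cauchy–Schwarz,

$$\sum_j|g_j||G-G^j|\le CV,\qquad V=\|g\|^2+\|L^\top w\|^2+F^2.$$

Apply Lemma A.1 to $w$ and to $a-\mathbb Ea$, and use Cauchy–Schwarz again. This gives $\log\mathbb Ee^{cV}\le C\sigma^2$.

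*Step 3: the moment generating function.* Let $\psi(\lambda)=\log\mathbb Ee^{\lambda G}$. It is nonnegative because $\mathbb EG=0$. Let $\mathbb E_\lambda$ denote expectation under the law tilted by $e^{\lambda G}$. The identity used in Step 1 gives $\psi'(\lambda)\le C\lambda\,\mathbb E_\lambda V$ for $0\le\lambda\le1$. By (5),

$$c\,\mathbb E_\lambda V\le\lambda\psi'(\lambda)-\psi(\lambda)+C\sigma^2.$$

Therefore $\psi'\le C\lambda^2\psi'+C\lambda\sigma^2$. For small $\lambda$ this gives $\psi'\le C\lambda\sigma^2$, and we integrate. Replacing $w$ by $-w$ covers negative $\lambda$. ∎

For the next lemma, return to $g=L\Delta$ and put

$$H=\sum_i\Delta_i^2g_i^2,\qquad\sigma_+^2=\|L\{p(y_0)-y_0\}\|^2+F^2.$$

**Lemma A.3.** Under Assumption 1, $U'(\vartheta)\ge cH$ for $|\vartheta|\le K$. Moreover, the event $\mathcal E=\{H\ge c\sigma_+^2\}$ has probability at least $1-C/F^2$.

*Proof.* We have $U'(\vartheta)=\sum_i\Delta_i^2g_i^2\Lambda'(\vartheta\Delta_ig_i)$, and the arguments of $\Lambda'$ are bounded. This proves the first claim.

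Condition on $(\omega,y_0)$. The $\Delta_i$ are independent. Each has variance at least $c$, because $P_i(y_0,\cdot)$ has density bounded below with respect to $\mu_i$. Since $g_i$ is independent of $\Delta_i$,

$$\mathbb EH\ge c\,\mathbb E\|g\|^2,\qquad c\sigma_+^2\le\mathbb E\|g\|^2\le\sigma_+^2.$$

Setting $\Delta_j=0$ changes $H$ by at most $C\{|g_j|+(L^\top|g|)_j+\kappa_j\}$. The Efron–Stein inequality gives $\operatorname{Var}H\le C\sigma_+^2$. By Chebyshev's inequality, $\mathcal E$ fails with probability at most $C/\sigma_+^2\le C/F^2$. ∎

### A.2 Proof of Proposition 3.1

We condition on $\omega$ and average over it at the end.

(a) With general $\varphi_{ij}$, the exponent in (3) is $\sum_{i,j}\varphi_{ij}(y_i',y_j)$. It is still symmetric in $(y,y')$, so $\pi$ is reversible.

For $t>t_0$, let $f_t$ be the density of $y_t$ with respect to $\pi$, and let $h_t=\mathbb E\log f_t(y_t)\ge0$. By reversibility, the density of $\operatorname{Law}(y_t\mid y_{t+1})$ with respect to $P(y_{t+1},\cdot)$ is $f_t(y_t)/f_{t+1}(y_{t+1})$. Hence

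$$D_t=h_t-h_{t+1}.$$

Both $P(y,\cdot)$ and $\pi$ have $\mu$-densities between $e^{-CN}$ and $e^{CN}$. Thus $h_{t_0+1}\le CN$, and the sum telescopes.

(b) Couple the chain with a stationary copy $y'$, using maximal couplings in each coordinate. The expected Hamming distance at time $t-1$ is at most $Nq^{t-t_0-1}$.

Changing one coordinate of $y$ changes the log density of $P(y,\cdot)$ by at most $C$, because column sums are bounded. So $\mathrm{KL}(P(y,\cdot)\|P(y',\cdot))$ is at most $C$ times the Hamming distance. Joint convexity of relative entropy gives $D_t\le h_t\le CNq^{t-t_0-1}$.

(c) Take $t=0$ and let $A=L-L^\top$. By stationarity, the marginal densities and the normalizers $Z_i$ cancel from $D$ in expectation. The $k_i$ cancel by symmetry. Therefore

$$D=\theta\,\mathbb E[y_1^\top Ay_0].$$

Stationarity also gives

$$\mathbb E[y_1^\top Ap(y_1)]=\mathbb E[y_0^\top Ay_1]=-\mathbb E[y_1^\top Ay_0],\qquad \mathbb E\xi_0^-=0.$$

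It follows that

$$2D=\theta\,\mathbb E\big[(y_1-\mathbb Ey_1)^\top A\,\mathbb E(\xi_0^-\mid y_1)\big].$$

Apply (5) and Hoeffding's lemma conditionally on $y_1$, with $\Phi=v^\top\xi_0^-$ and $v=\mathbb E(\xi_0^-\mid y_1)$. This gives $\mathbb E\|\mathbb E(\xi_0^-\mid y_1)\|^2\le2D$. By Cauchy–Schwarz, $2D\le|\theta|\sqrt\Gamma\,\|A\|_F\sqrt{2D}$, which proves the claim. ∎

### A.3 Proof of Theorem 4.1

Put $\lambda=(1+\sqrt D)/F$. Since $|\hat\theta-\theta|\le2K$, we may assume that $\lambda$ is below a small constant. In particular, $F\ge1$ and $D\le F^2$. The first-order condition for $\hat\theta$ and Lemma A.3 give

$$H\,|\hat\theta-\theta|\le C|U(\theta)|. \tag{7}$$

**Step 1: splitting the score.** Fix a vertex $i$. For outcomes $a,b$ and exposures $x,x'\in[-K,K]$, define

$$q(a,b)=k_i(a,b)e^{\theta(bx+ax')},\qquad e(a,b)=(b-a)\Lambda\{\theta(b-a)(x'-x)\}.$$

The $i$th term of $U(\theta)$ is $g_ie(a,b)$, evaluated at

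$$a=y_{i0},\quad b=y_{i1},\quad x=(Ly_0)_i,\quad x'=(Ly_1)_i.$$

Since $q(b,a)/q(a,b)=e^{\theta(b-a)(x'-x)}$,

$$q(a,b)e(a,b)=(b-a)\frac{q(a,b)q(b,a)}{q(a,b)+q(b,a)}.$$

This function is antisymmetric in $(a,b)$, so its integral against $\mu_i\otimes\mu_i$ is zero. Set

$$e^-(a,b)=\frac{\int q(a,b')e(a,b')\,\mu_i(db')}{q(a,b)},\qquad e^+=e-e^-.$$

For all values of the remaining arguments,

$$\int e^+(a,b)q(a,b)\,\mu_i(db)=0,\qquad\int e^-(a,b)q(a,b)\,\mu_i(da)=0. \tag{8}$$

Assumption 1 gives $c\le q\le C$. Thus $e^+$ and $e^-$ are bounded by $C$ and are $C$-Lipschitz in $x$ and $x'$. Write $U(\theta)=U^++U^-$, where $U^\pm=\sum_ig_ie_i^\pm$.

**Step 2: the forward part.** Under $Q$, given $(\omega,y_0)$, the $y_{i1}$ are independent. The law of $y_{i1}$ is proportional to $q(y_{i0},b)\mu_i(db)$, whatever the value of $x'$. By (8), Lemma A.2 applies with $a=y_1$ and $z=Ly_0$. Hence

$$\mathbb E\exp\{\lambda|U^+|-C\lambda^2\sigma_+^2\}\le2.$$

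**Step 3: the backward part.** Under $Q^*$, given $(\omega,y_1)$, the $y_{i0}$ are independent. The law of $y_{i0}$ is proportional to $q(a,y_{i1})\mu_i(da)$, whatever the value of $x$. By (8), Lemma A.2 applies to $-U^-$ with $a=y_0$ and $z=Ly_1$. Hence

$$\mathbb E_{Q^*}\exp\{\lambda|U^-|-C\lambda^2\sigma_-^2\}\le2,\qquad\sigma_-^2=\|L\{y_1-p(y_1)\}\|^2+F^2.$$

Let $\Phi_+$ and $\Phi_-$ be the positive parts of these two exponents. Jensen's inequality gives $\mathbb E\Phi_+\le\log3$. Inequality (5) gives $\mathbb E\Phi_-\le D+\log3$.

**Step 4: conclusion.** We have the identity

$$y_1-p(y_1)=\{p(y_0)-y_0\}+\xi_1^++\xi_0^-.$$

It implies $\sigma_-^2\le3\sigma_+^2+3\|L\xi_1^+\|^2+3\|L\xi_0^-\|^2$. Therefore $|U(\theta)|\le C\lambda\sigma_+^2+\Xi$, where

$$\Xi=C\lambda\big(\|L\xi_1^+\|^2+\|L\xi_0^-\|^2\big)+\frac{\Phi_++\Phi_-}{\lambda}.$$

By (6) and the choice of $\lambda$,

$$\mathbb E\,\Xi\le C\lambda(F^2+D)+C(1+D)/\lambda\le C\lambda F^2.$$

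On the event $\mathcal E$ of Lemma A.3, inequality (7) gives $|\hat\theta-\theta|\le C\lambda+C\,\Xi/F^2$. The complement of $\mathcal E$ contributes at most $C/F^2$ to the risk. Thus $\mathbb E|\hat\theta-\theta|\le C\lambda$. ∎

### A.4 Proof of Theorem 4.2

(a) Let outcomes take the values $\pm1$, and let each $\mu_i$ be uniform. In both models $y_0$ is uniform on $\{\pm1\}^N$. Write $x=Ly_0$, so that $\mathbb E\|x\|^2=F^2$.

**The contagion model.** Take $k_i\equiv1$ and $\theta=\delta$. Given $y_0$, the $y_{i1}$ are independent with means $\tanh(\delta x_i)$. By Bayes' formula,

$$D=\mathbb E\log\frac{P(y_0,y_1)}{P(y_1,y_0)}-\mathrm{KL}\big(\operatorname{Law}(y_1)\,\|\,\text{uniform}\big).$$

Since $0\le\log\cosh u\le u^2/2$,

$$D\le\delta\,\mathbb E[\tanh(\delta x)^\top(L-L^\top)y_0]+\tfrac12\delta^2\,\mathbb E\|Ly_1\|^2.$$

The first term is at most $2\delta^2F^2$ by Cauchy–Schwarz. Also $\mathbb E\|Ly_1\|^2\le F^2+K^2\delta^2F^2$. Hence $D\le3\delta^2F^2$.

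**The homophily model.** For $u=\pm1$, define

$$T_u(a,b)=\tfrac12\{1+b(3u-a)/8\},\qquad\rho_u(a)=\tfrac12(1+au/3).$$

The law $\rho_u$ is stationary for the two-state kernel $T_u$, and hence reversible. So $4\rho_u(a)T_u(a,b)$ is symmetric, with values in $[1/3,2]$. A vertex of type $u_i$ uses this function as $k_i$, and we set $\theta=0$. Its transition kernel is then $T_{u_i}$, and Assumption 1 holds.

Specify the joint law of the types and $y_0$ as follows. Given $y_0$, the $u_i$ are independent with means

$$\tfrac13y_{i0}+\tfrac83\tanh(\delta x_i).$$

These means lie in $[-2/3,2/3]$ because $\delta\le1/(8K)$. Given $y_0$, the $y_{i1}$ are then independent with means

$$\tfrac38\Big\{\tfrac13y_{i0}+\tfrac83\tanh(\delta x_i)\Big\}-\tfrac18y_{i0}=\tanh(\delta x_i).$$

The two models therefore have the same law of $(y_0,y_1)$.

Let $B_\delta$ be the law of $(u,y_0,y_1)$ in the homophily model. Under $B_0$, given $u$, the wave $y_0$ has law $\prod_i\rho_{u_i}$. The law of $y_0$ given $(u,y_1)$ under $B_0$ is therefore $P(y_1,\cdot)$. By the chain rule, and the bound of relative entropy by the chi-squared divergence,

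$$D\le\mathrm{KL}(B_\delta\|B_0)\le\frac98\sum_i\mathbb E\Big\{\tfrac83\tanh(\delta x_i)\Big\}^2\le8\delta^2F^2.$$

(b) The upper bound follows from Theorem 4.1 and $|\hat\theta-\theta|\le2K$.

For the lower bound, apply (a) with $\delta=\min\{1/(8K),\sqrt{\bar D}/(3F)\}$. Every estimator has risk at least $\delta/2$ under one of the two models. This proves the claim when $\bar D\ge1$.

Now let $L$ be symmetric and $\bar D<1$. Compare the stationary models with $k_i\equiv1$ and $\theta\in\{0,\delta\}$. Both have $D=0$. By (3), the divergence of the first from the second is

$$\log\mathbb E_0e^{\delta y_1^\top Ly_0}\le\log\mathbb E_0e^{\delta^2\|Ly_0\|^2/2}\le C\delta^2F^2.$$

The last step uses Lemma A.1 and Jensen's inequality, for small $\delta$. Take $\delta=c\min\{1,1/F\}$. By Pinsker's inequality the two laws are within total variation $1/2$. Every estimator then has risk at least $\delta/8$ under one of them. ∎

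### A.5 Proof of Theorem 4.4

Coverage follows from Proposition 3.2. For the diameter we may assume $F\ge1$.

Fix $|\Delta|$ and $\vartheta\in[-K,K]$, and take expectations under (4) with parameter $\vartheta$. The term $X_j=\Delta_jg_j\Lambda(\vartheta\Delta_jg_j)$ has mean zero given the other coordinates of $\Delta$. A superscript $j$ now means that $\Delta_j$ is set to zero. Put

$$r_j=|g_j|+(L|g|)_j+\kappa_j.$$

Then $|X_j|\le2r_j\le C$ and $\sum_jr_j^2\le CR$. Write

$$U=U(\vartheta)=\tfrac12\Delta^\top L\Delta+\sum_i\phi(\Delta_ig_i),\qquad\phi(u)=\tfrac u2\tanh(\vartheta u/2).$$

Since $|\phi'(u)|\le C|u|$, we have $|U-U^j|\le Cr_j$. Also $|R-R^j|\le Cr_j$ and $R^j\ge1$, so $R^j\ge cR$. Therefore

$$\mathbb E\frac{U^2}{R}=\sum_j\mathbb E\Big[X_j\Big(\frac UR-\frac{U^j}{R^j}\Big)\Big]\le C\,\mathbb E\sum_jr_j^2\Big(\frac1R+\frac{|U|+1}{R^2}\Big)\le C+C\Big(\mathbb E\frac{U^2}R\Big)^{1/2}.$$

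Thus $\mathbb EW(\vartheta)^2\le C$, and $w_\varepsilon(\vartheta)\le C/\sqrt\varepsilon$ uniformly in $|\Delta|$ and $\vartheta$.

Return to the true law. By Lemma A.3, on $\mathcal E$ we have

$$\operatorname{diam}(\mathcal C)\le C\sqrt{R/\varepsilon}\,/\sigma_+^2.$$

Since $\mathbb E(R\mid\omega,y_0)\le2\sigma_+^2$ and $\sigma_+\ge F$, this event contributes at most $C/(\sqrt\varepsilon F)$. Its complement contributes at most $C/F^2$. ∎

### A.6 Proof of Theorem 5.2

We may assume that $F\ge1$ and $D_0+D_1\le F^2$.

**The denominator.** Let $M=\sum_j\kappa_js_j^2$ be the common denominator of $\hat\tau$ and $\bar\tau$. Given $(\omega,y_0,y_1)$, the $s_j^2$ are independent Bernoulli variables with means at least $1/K$. Hence $M$ has conditional mean at least $F^2/K$ and conditional variance at most $K^2F^2$. So $M\ge F^2/(2K)$ except with probability $C/F^2$.

**The numerator.** Let $\bar p_{ij}$ be the average of $p_i(y_2)$ over the two values of $y_{j2}$. Then

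$$p_i(y_2)=\bar p_{ij}+(y_{j2}-\tfrac12)\tau_{ij},\qquad s_j(y_{j2}-\tfrac12)=\tfrac12s_j^2.$$

Put $G_j=\sum_i\ell_{ij}(\bar p_{ij}-y_{i1})$. It depends on $(\omega,y_1,y_2)$ but not on $y_{j2}$. Since $s=\xi_2^+-\xi_0^-$,

$$\tfrac12M(\hat\tau-\bar\tau)=(\xi_3^+)^\top Ls+G^\top\xi_2^+-G^\top\xi_0^-. \tag{9}$$

For $i\ne j$ we have $|\bar p_{ij}-p_i(y_2)|\le K\ell_{ij}$. Thus $|G_j+(L^\top\xi_1^-)_j|\le K\kappa_j$. By (6),

$$\mathbb E\|G\|^2\le CF^2,\qquad\mathbb E\|Ls\|^2\le CF^2.$$

The first term of (9) is conditionally centered given the past. Its second moment is at most $\mathbb E\|Ls\|^2\le CF^2$.

For the second term, let $G_j^k$ be $G_j$ with $y_{k2}$ set to zero. Given $(\omega,y_1)$, the coordinates of $\xi_2^+$ are independent and centered. Therefore, for $j\ne k$,

$$\mathbb E[\xi^+_{j2}\xi^+_{k2}G_jG_k]=\mathbb E[\xi^+_{j2}\xi^+_{k2}(G_j-G_j^k)(G_k-G_k^j)].$$

The Lipschitz assumption gives $|G_j-G_j^k|\le KB_{jk}$, where $B=L^\top(I+L)$ satisfies $\|B\|_F\le CF$. Hence

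$$\mathbb E(G^\top\xi_2^+)^2\le\mathbb E\|G\|^2+K^2\|B\|_F^2\le CF^2.$$

For the third term, use the extension of $Q^*$ from the proof of Theorem 5.1. Under it, given $(\omega,y_1,y_2)$, the variable $G^\top\xi_0^-/\|G\|$ is sub-Gaussian by Hoeffding's lemma. We take this variable to be zero when $G=0$. Inequality (5) gives

$$\mathbb E\big[(G^\top\xi_0^-)^2/\|G\|^2\big]\le C(1+D_0).$$

By Cauchy–Schwarz, $\mathbb E|G^\top\xi_0^-|\le CF(1+\sqrt{D_0})$.

The right side of (9) therefore has expected absolute value at most $CF(1+\sqrt{D_0})$. Dividing by $M\ge F^2/(2K)$, and adding the probability $C/F^2$ that this bound on $M$ fails, proves the theorem. ∎
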